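# Systems of ordinary differential equations with large symmetry algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of $m\ge2$ ODEs of order $N\ge3$ has at most $M=m^2+Nm+3$ independent point symmetries. We classify, near generic points, all systems with at least $M-2m+1$ symmetries. This completes the classification of submaximally symmetric systems and gives the sharp symmetry bound for non-linearizable systems. The list contains a fifth-order system, coming from the Veronese surface, which is absent from earlier classifications and is a counterexample to the published trivializability criterion.

## 1. Introduction

We consider smooth real systems
$$u_N=f(t,u,u_1,\dots,u_n),\qquad u\in\mathbb R^m,\quad m\ge2,\quad N=n+1\ge3,\tag{1}$$
up to point transformations. Here $u_k$ is the $k$-th derivative, and $f$ is defined on an open set $\mathcal E\subset J^n(\mathbb R,\mathbb R^m)$.

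Let $\mathfrak f$ be the algebra of germs of point symmetries at a point of $\mathcal E$. Its dimension is at most $M=m^2+Nm+3$ and is locally constant on a dense open set. We work where it is constant and put
$$c=M-\dim\mathfrak f.$$
"Generically" means near every point of a dense open subset of $\mathcal E$. To prove a generic statement we may *shrink* $\mathcal E$, that is, replace it by a nonempty open subset.

### Known results

Kessy and The [KT1] showed that the submaximal dimension is $M-2$, and gave examples realizing several curvature-constrained bounds. In [KT2] they showed that a submaximal system is either one of three third-order pairs or is "of Wilczynski type", a class they left unclassified. They also classified the most symmetric systems whose Wilczynski invariants vanish and which have exactly one nonzero C-class invariant. All models in these papers with $m\ge2$ have $c\le2m-1$.

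For non-linearizable systems, the largest known dimensions, as recorded in [BLP], are $M-m$ for $N=3$ and $M-m-1$ for $N\ge4$.

Both [KT1] and [KT2] use the theorem of Doubrov and Medvedev [DM] that, for $N\ge4$, the generalized Wilczynski invariants and the Hessian $f_{u_nu_n}$ form a fundamental set of invariants. This set turns out to be incomplete (Corollary 5), and we do not use that theorem.

### New results

Let $Z\subset\mathbb P^{N+m-1}$ be a submanifold of dimension $m+1$. Take $z\in Z$ and an $N$-dimensional vector subspace $\Lambda$ with $z\in\mathbb P\Lambda$. Call $(z,\Lambda)$ *admissible* if $\mathbb P\Lambda$ is transverse to $Z$ at $z$, and a lift $y(t)$ of the curve $Z\cap\mathbb P\Lambda$ has $y,y',\dots,y^{(n)}$ independent at $z$. The nearby linear sections of $Z$ are then the solutions of a system (1), as shown in §3. We call it the *linear-section system* $\mathcal E_Z$. Let $\mathfrak{aut}(Z)$ be the algebra of projective vector fields tangent to $Z$.

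**Theorem 1.** *A system with $c\le2m-1$ is generically equivalent to a germ of one of the following. In IV–VII the remaining equations are $u^a_N=0$ for $a\ge2$.*

| | System | $c$ |
|---|---|---|
| I | $Lu=0$, with $L$ a scalar linear operator of order $N$ | $0$, $2$ or $3$ |
| II | $\mathcal E_Z$, with $Z$ the cone with vertex $\mathbb P^{m-2}$ over a non-conical surface $S\subset\mathbb P^N$ | $m+N+3-\dim\mathfrak{aut}(S)$ |
| III | $N=3$: $\ u_3=3\,\dfrac{u^1_1u^1_2\pm u^2_1u^2_2}{1+(u^1_1)^2\pm(u^2_1)^2}\,u_2$ | $2m-1$ |
| IV | $u^1_N=u^2_{N-r}$, $\ 2\le r\le N$ | $2m-1$ |
| V | $u^1_N=(u^2_n)^2$ | $2m-1-\delta_{N,3}$ |
| VI | $N=3$: $\ u^1_3=3(u^1_2)^2/(2u^1_1)$ | $2m-1$ |
| VII | $N=m=3$: $\ u^1_3=(u^2_2)^2\pm(u^3_2)^2$ | $2m-1$ |

*Each listed system has the stated $c$. Different rows, signs and values of $r$ give inequivalent systems, and $S$ is unique up to projective equivalence.*

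*In row II, $c\ge m$. Writing $x=u^1$, the systems of row II with $c\le m+1$ are generically*
$$u_N=\frac{N x_n}{n\,x_{n-1}}\,u_n\qquad(c=m\text{ if }N=3,\quad c=m+1\text{ if }N\ge4),\tag{2}$$
$$u_3=\frac{3x_1x_2}{1+x_1^2}\,u_2\qquad(c=m),\tag{3}$$
$$u_5=\frac{10x_3}{3x_2}\,u_4+\Big(\frac{5x_4}{3x_2}-\frac{40x_3^2}{9x_2^2}\Big)u_3\qquad(c=m).\tag{4}$$

The main tool needs no symmetry assumption. Say that (1) has *scalar linearization* if its linearization along each solution is equivalent to a system of row I. Let $\mathcal A$ be the trace-free part of $f_{u_nu_n}$.

**Theorem 2.** *A system is locally a linear-section system if and only if it has scalar linearization and $\mathcal A=0$. Every point equivalence between linear-section systems is projective. In particular, $\mathcal E_Z$ has symmetry algebra $\mathfrak{aut}(Z)$.*

**Corollary 3 (all submaximal systems).** *The systems with $\dim\mathfrak f=M-2$ are generically the following.*

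1. *The systems $u_N=\sum_{r=2}^Nb_ru_{N-r}$, with real constants $b_r$, whose $N$ characteristic roots do not form an arithmetic progression in $\mathbb C$. The $b_r$ are unique up to $b_r\mapsto\lambda^rb_r$, $\lambda\in\mathbb R^\times$.*
2. *For $(m,N)=(2,3)$, the three pairs (2), (3) and V of [KT2].*
3. *For $(m,N)=(2,5)$, the pair (4).*

**Corollary 4.** *The largest symmetry dimension of a non-linearizable system is $M-m$ if $N\in\{3,5\}$, and $M-m-1$ otherwise. Moreover, no system has $3<c<m$ or $m+N+3<c<2m-1-\delta_{N,3}$.*

**Corollary 5 (corrected trivializability criterion).** *Let $N\ge4$. All generalized Wilczynski invariants and $f_{u_nu_n}$ vanish if and only if the system is generically equivalent to $u_N=0$ or, when $N=5$, to the non-trivializable system (4).*

Thus the pair (4) falls formally under the "Wilczynski type" alternative of [KT2], although it is a non-linearizable submaximal system of C-class.

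The link between families of curves, Grassmann structures and varieties of minimal degree appears in work of Goncharov [Go] and Pirio–Trépreau [PT]. Grossman [Gr] put such structures on solution spaces of second-order systems. Our proof of Theorem 2 builds on these ideas.

## 2. Preliminaries

Let $E\subset T\mathcal E$ be the line field tangent to solutions, and let $V=\langle\partial_{u_n}\rangle$. The pair $(E,V)$ determines the system up to point equivalence [DKM]. Let $W$ be the normal space to a solution in $(t,u)$-space. Then $V\cong W\otimes E^{-n}$, where $E^{-1}=E^*$.

### The symmetry filtration

The trivial system has the graded symmetry algebra
$$\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_1,\qquad \mathfrak g_0=\mathfrak{gl}(E)\oplus\mathfrak{gl}(W),\qquad\mathfrak g_1=\mathbb RY.$$
There is $X\in\mathfrak g_{-1}$, spanning $E$, such that $H=[X,Y]$ equals $\pm(2,n\cdot\mathrm{id})\in\mathfrak g_0$.

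We use the following consequence of the existence of a canonical Cartan connection [DKM; KT1, §2.2]. At each $p\in\mathcal E$, the algebra $\mathfrak f$ is filtered and $\mathfrak s=\operatorname{gr}\mathfrak f$ is a graded subalgebra of $\mathfrak g$. The filtrand $\mathfrak f^0$ is the isotropy algebra, and $\mathfrak s_0$ is its image in $\mathfrak{gl}(E_p)\oplus\mathfrak{gl}(W_p)$. In particular, $\mathfrak s_0$ annihilates the value at $p$ of every invariant tensor built from $E$ and $W$.

### Two tensors

The invariant $\mathcal A$ is a section of $(\mathrm{Sym}^2W^*\otimes W)_0\otimes E^{n-1}$, where the subscript means trace-free. Indeed, under a point transformation, $\tilde u_n$ is affine in $u_n$ with linear part depending only on the 1-jet. For $n\ge3$ this makes the whole Hessian a tensor. For $n=2$ the Hessian acquires a pure trace term, because $\tilde u_1$ is a projective function of $u_1$.

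Along a solution, choose an invertible matrix $g(t)$ with $Ng'=f_{u_n}g$. The substitution $\delta u=g\omega$ turns the linearization into
$$\omega^{(N)}=\sum_{r=2}^NQ_r\,\omega^{(N-r)}.\tag{5}$$
The matrix $g$ is unique up to a constant right factor. After a change of parameter, the form (5) is restored by a scalar gauge transformation. So the system has scalar linearization exactly when all $Q_r$ are scalar.

Otherwise, let $r$ be the least index for which $Q_r$ is not identically scalar on $\mathcal E$. By the same remark, the trace-free part of $gQ_rg^{-1}$ is an invariant section $\mathcal Q$ of $\mathfrak{sl}(W)\otimes E^{-r}$.

### Wilczynski's theory

We use the following classical facts; see [Do]. The generalized Wilczynski invariants are sections of $\operatorname{End}(W)\otimes E^{-r}$, $2\le r\le N$. They all vanish exactly when every linearization is trivializable.

Scalar operators of order $N$ correspond to curves $[y(t)]\subset\mathbb P^n$ with nonzero Wronskian. The projective symmetry algebra of such a curve has dimension $0$, $1$ or $3$. Dimension $3$ occurs exactly for arcs of rational normal curves, which correspond to trivializable operators.

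### Grassmann structures

Put $U=\mathbb R^N$ and identify $W$ with $\mathbb R^m$. A $\operatorname{Hom}(U,W)$-valued coframe $\Omega$, taken up to $GL(U)\times GL(W)$, is an *almost Grassmann structure*. It is *torsion-free* if
$$d\Omega+\alpha\wedge\Omega+\Omega\wedge\beta=0\tag{6}$$
for some matrix 1-forms $\alpha,\beta$. Equivalently, the totally trace-free part of $d\Omega$ vanishes. It is *flat* if one can take $\Omega=ds$ in local coordinates $s\in\operatorname{Hom}(U,W)$, an affine chart of $\mathrm{Gr}(N,U\oplus W)$.

The following facts are standard for $N\ge3$ [ČS, §§1.5.2, 4.1.3].

* If $m\ge3$, a torsion-free structure is flat.
* If $m=2$, let $w_1,w_2$ be a basis of $W$ and put $B=d\beta+\beta\wedge\beta$. Define $\rho:U\to\mathrm{Sym}^3U$ by
$$\rho(z)(h)=h\big(B(w_1\otimes h,w_2\otimes h)z\big),\qquad h\in U^*.$$
A torsion-free structure is flat if $\rho$ is pure trace, meaning $\rho(z)=zq$ with $q\in\mathrm{Sym}^2U$.
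* Local automorphisms of the flat structure are induced by $PGL(U\oplus W)$.

## 3. Proof of Theorem 2

**Lemma 6.** *Let $y(t)\in U$ be a fundamental system of a monic scalar operator $L$ of order $N$.*

*(a) If $\tau:U\to\mathrm{Sym}^kU$ is linear and $y(t)$ divides $\tau(y(t))$ for all $t$, then $\tau(z)=zq$ for a fixed $q$.*

*(b) If $\tau:U\to\Lambda^2U$ is linear and $\tau(y)=y\wedge v$, where $v(t)$ satisfies $v'\in\langle y,\dots,y^{(n-1)}\rangle$, then $\tau(z)=z\wedge v_0$ for a fixed $v_0$.*

*Proof.* (a) For $h$ in a nonempty open subset of $U^*$, the function $h(y(t))$ has $n$ simple zeros $t_i$ such that the $y(t_i)$ span $\ker h$. The linear form $z\mapsto\tau(z)(h)$ vanishes at these vectors, so it is proportional to $h$. Hence $\tau(z)\tilde z=\tau(\tilde z)z$ as polynomials, for all $z,\tilde z\in U$. This gives (a).

(b) Write $v'=\sum_{k<n}b_ky^{(k)}$. Replacing $v$ by $v-b_1y$, we may assume $b_1=0$. Suppose $v'\not\equiv0$, and let $d$ be the largest index with $b_d\not\equiv0$. Then $d\ne1$ and $d<n$.

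Expand $0=L(y\wedge v)$ in the basis $y^{(i)}\wedge y^{(j)}$, $0\le j<i\le n$, and give this basis element weight $i+j$. The terms with $v$ undifferentiated sum to $Ly\wedge v=0$. All other terms have weight at most $n+d$, and reduction by $Ly=0$ lowers weight. The part of weight $n+d$ is therefore
$$b_d\sum_{j=1}^{N-d}\binom Nj\,y^{(N-j)}\wedge y^{(d+j-1)}.$$
The coefficient of $y^{(n)}\wedge y^{(d)}$ is $b_d\big(N-\binom Nd\big)\not\equiv0$, a contradiction. So $v$ is constant. Since the vectors $y(t)$ span $U$, (b) follows. ∎

**Step 1: the basic identities.** Let $u=\varphi(t,s)$ be the general solution of a system with scalar linearization, with $s$ in the local solution space $\mathcal S$. Write $d$ for the differential in $s$, and a prime for $\partial_t$.

The form $d\varphi$ solves the linearized equation. Hence
$$d\varphi=g\,\Omega\,y,\tag{7}$$
where $y(t,s)\in U$ is a fundamental system for the scalar equation (5), and $\Omega$ is a $\operatorname{Hom}(U,W)$-valued coframe on $\mathcal S$, independent of $t$. We use $\Omega$ to identify $T_s\mathcal S$ with $W\otimes U^*$. Put $\gamma=g^{-1}dg$. Differentiating (7) gives
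$$(d\Omega)\,y=\Omega\wedge dy-\gamma\wedge\Omega y.\tag{8}$$

Let $\mathbb T_+$ and $\mathbb T_-$ be the spaces of symmetric and of skew trace-free bilinear maps $W\times W\to W$. Take the $\mathbb T_\pm$-components of the bilinear maps
$$(w,\tilde w)\mapsto d\Omega(w\otimes h,\tilde w\otimes\tilde h)z,\qquad (w,\tilde w)\mapsto\gamma(w\otimes h)\tilde w.$$
The first gives $t$-independent linear maps
$$T_+:U\to\Lambda^2U\otimes\mathbb T_+,\qquad T_-:U\to\mathrm{Sym}^2U\otimes\mathbb T_-.$$
The second gives elements $\Gamma_\pm(t)\in U\otimes\mathbb T_\pm$. The term $\Omega\wedge dy$ is pure trace in $W$, so (8) yields
$$T_+(y)=y\wedge\Gamma_+,\qquad T_-(y)=-y\odot\Gamma_-,\tag{9}$$
where $\odot$ is the symmetric product.

Define $h_n(t)\in U^*$ by $h_n(y^{(k)})=\delta_{kn}$ for $0\le k\le n$. By (7), at time $t$ the vector $w\otimes h_n$ fixes $u,\dots,u_{n-1}$ and changes $u_n$ by $gw$. Also
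$$d(f_{u_n})=N\,d(g'g^{-1})=Ng\gamma'g^{-1}.$$
Thus, in the frame $g$,
$$\mathcal A=N\,h_n(\Gamma_+').\tag{10}$$

**Step 2: linear sections.** Given an admissible pair $(z,\Lambda)$, split $\mathbb R^{N+m}=U\oplus W$ with $U=\Lambda$. Nearby subspaces are the graphs $\Lambda_s$ of maps $s\in\operatorname{Hom}(U,W)$. Parametrize $Z$ as $[\psi_U(t,u):\psi_W(t,u)]$, with $t$ a parameter on the given section.

The sections $u=\varphi(t,s)$ are defined by $\psi_W=s\psi_U$. Differentiating in $s$ gives (7) with
$$\Omega=ds,\qquad y=\psi_U(t,\varphi),\qquad g=(\partial_u\psi_W-s\,\partial_u\psi_U)^{-1}.$$
The inverse exists by transversality. Since $y,\dots,y^{(n)}$ is a basis, $s\mapsto j^n_t\varphi$ is a local diffeomorphism. So the sections are the solutions of a system (1) with scalar linearization.

Rescale $y$ to have constant Wronskian, and rescale $g$ inversely. Step 1 then applies. Since $d\Omega=0$, (9) gives $\Gamma_+\in y\otimes\mathbb T_+$. As $n\ge2$, (10) gives $\mathcal A=0$.

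**Step 3: flatness.** Conversely, assume scalar linearization and $\mathcal A=0$. By (9) and (10), Lemma 6 applies to every component of $T_\pm$, and shows that these are pure trace in $U$. So (6) holds for some $\alpha,\beta$.

Let $\Sigma=\{s:\varphi(t,s)=u\}$ be the set of solutions through a fixed point $(t,u)$. Its tangent space is
$$K_t=\{\xi\in\operatorname{Hom}(U,W):\xi y(t)=0\}.$$
On $\Sigma$, equations (6) and (8) give $\Omega\wedge(dy+\beta y)=0$.

Complete $y$ to a basis by $e_1,\dots,e_n$, and write $dy+\beta y\equiv\sum_j\pi^je_j \pmod y$. Then $\sum_j(\Omega e_j)^a\wedge\pi^j=0$ for each $a$, and the forms $(\Omega e_j)^a$ are a coframe on $\Sigma$. Cartan's lemma, applied for two different values of $a$, gives $\pi^j=0$. Therefore
$$dy+\beta y\equiv0\pmod y\quad\text{on }\Sigma.\tag{11}$$

It follows that $B(\xi,\tilde\xi)y\in\mathbb Ry$ for $\xi,\tilde\xi\in K_t$. When $m=2$, this says that $\rho(y)(h)=0$ whenever $h(y)=0$. So $\rho$ is pure trace by Lemma 6(a). The structure is thus flat for every $m\ge2$.

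**Step 4: construction of $Z$.** By flatness we can take $\Omega=ds$ and $\alpha=\beta=0$, absorbing the change of coframe into $g$ and $y$. Rescale $y$ so that one component equals $1$, and rescale $g$ inversely.

By (11), $y$ is constant on each $\Sigma$. So is $sy$, because $ds\,y=0$ there. Hence $\psi=(y,sy)$ is locally a function of $(t,u)$ alone.

The map $[\psi]$ sends the solution $s$ to a curve in $\mathbb P\Lambda_s$ with nonzero Wronskian. The composite of the full differential of $\psi$ with the projection onto $W$ along $\Lambda_s$ is $ds\,y=g^{-1}(du-u_1dt)$. So $[\psi]$ is an immersion transverse to $\mathbb P\Lambda_s$, and the system is $\mathcal E_Z$ for its image $Z$.

**Step 5: equivalences.** A point equivalence induces a map of solution spaces which preserves the submanifolds $\Sigma$, and hence the family of subspaces $K_t$.

Among the vectors $y(t)$ there are $N+1$ in general position. So the endomorphisms of $W\otimes U^*$ preserving every $K_t$ form exactly $\operatorname{End}(W)\otimes1$. The normalizer of this algebra is $GL(W)\otimes GL(U^*)$. The induced map therefore preserves the Grassmann structure, and comes from a projective transformation.

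A point of $Z$ is the intersection of the spaces $\mathbb P\Lambda_s$ with $s$ in the corresponding $\Sigma$. So this projective transformation restricts to the given equivalence. Finally, $\mathfrak{aut}(Z)$ acts faithfully on $Z$, since admissibility implies that no open piece of $Z$ lies in a hyperplane. ∎

## 4. Symmetries of linear-section systems

Hats denote affine cones.

**Lemma 7.** *Suppose all solutions of $\mathcal E_Z$ are arcs of rational normal curves. After shrinking, $Z$ is open in the real locus of a nondegenerate irreducible variety $\overline Z$ of degree $n=\operatorname{codim}Z+1$.*

*Proof.* By (7), the solutions through a fixed point $z$ cover an open set $Z_0\subset Z$. A form of degree $e$ whose restriction to $Z$ vanishes to order greater than $en$ at $z$ vanishes on all these curves, and hence on $Z_0$. So the Hilbert function of $Z_0$ is $O(e^{m+1})$, and its Zariski closure has dimension $m+1$.

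After shrinking, $Z$ lies in the smooth locus of one complex irreducible component $\overline Z$. This component is defined over $\mathbb R$ because $Z$ is Zariski dense in it. The real subspaces $\Lambda_s$ are Zariski dense in the Grassmannian. By Bertini's theorem, some $\overline Z\cap\mathbb P\Lambda_s$ is a reduced irreducible curve of degree $\deg\overline Z$. This curve is rational normal, so $\deg\overline Z=n$. ∎

By the del Pezzo–Bertini theorem [EH1], $\overline Z$ is a cone, possibly with empty vertex, over one of the following:

* a smooth quadric, when $N=3$;
* the Veronese surface, when $N=5$;
* a smooth scroll $\mathbb P(\mathcal V)$, where $\mathcal V=\bigoplus_{i=0}^k\mathcal O_{\mathbb P^1}(a_i)$, $a_i\ge1$ and $\sum a_i=n$.

For the scroll,
$$\dim\mathfrak{aut}=2+h^0(\operatorname{End}\mathcal V)\le2+(k+1)+\sum_{i<j}(a_i+a_j)=Nk+3.\tag{12}$$

Now let $\mathcal E_Z$ be any linear-section system. Define the *vertex* $R=\bigcap_{z\in Z}\hat T_zZ$, and shrink until $R$ no longer grows under shrinking.

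If $C$ is the section by $\Lambda$, then
$$\Lambda\cap\bigcap_{z\in C}\hat T_zZ=\bigcap_t\langle y(t),y'(t)\rangle=0,\tag{13}$$
because $y,y',y''$ are independent. So $R\cap\Lambda=0$, and $k=m-\dim R\ge0$.

Constant vector fields in $R$ are tangent to $\hat Z$. Hence $Z$ is locally the cone with vertex $\mathbb PR$ over a submanifold $Z'\subset\mathbb P^{N+k-1}$ of dimension $k+1$. The vertex of $Z'$ is zero, and admissible pairs of $Z$ project to admissible pairs of $Z'$.

A linear vector field is tangent to $\hat Z$ exactly when it preserves $R$ and induces a field tangent to $\hat Z'$. So $\dim\mathfrak{aut}(Z)=\dim\mathfrak{aut}(Z')+(m-k)(N+m)$. By Theorem 2,
$$c=k(N+m)+3-\dim\mathfrak{aut}(Z').\tag{14}$$

**Lemma 8.** *If $k\ge1$, then every admissible section $C=Z'\cap\mathbb P\Lambda$ satisfies*
$$\dim\mathfrak{aut}(Z')\le Nk+\dim\mathfrak{aut}(C)+(k-1)^2.$$

*Proof.* In the algebra of linear fields tangent to $\hat Z'$, the stabilizer of $\Lambda$ has codimension at most $Nk$. It acts on $\Lambda$ by symmetries of $\hat C$. So it suffices to show that the subspace $\mathcal K$ of tangent fields $A$ with $A\Lambda=0$ has dimension at most $(k-1)^2$.

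For $z\in C$, the flow of $A\in\mathcal K$ fixes $\hat z$, so $A$ preserves $\hat T_zZ'$. Since $\hat T_zZ'+\Lambda$ is the whole space, $\operatorname{im}A\subset\hat T_zZ'$. By (13), the space $P=\bigcap_{z\in C}\hat T_zZ'$ has dimension at most $k$. Thus $\mathcal K\subset\operatorname{Hom}(\mathbb R^{N+k}/\Lambda,P)$ embeds in the $k\times k$ matrices.

Suppose $\mathcal K_{\mathbb C}$ contains a rank-one element $\ell\otimes v$. Then $v\in(\hat T_zZ')_{\mathbb C}$ wherever $\ell(\hat z)\ne0$. This set is dense, so $v$ lies in the complexified vertex of $Z'$, which is zero. Hence $\mathcal K_{\mathbb C}$ meets the $(2k-1)$-dimensional cone of matrices of rank at most one only at $0$. It follows that $\dim\mathcal K\le k^2-(2k-1)$. ∎

We now go through the values of $k$.

**Case $k=0$.** The solutions are $u=s\,y(t)$, where $y$ parametrizes the curve $Z'$. This is row I, and (14) gives $c\in\{0,2,3\}$.

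**Case $k=1$.** This is row II with $S=Z'$, and (14) gives the stated $c$. By Lemma 8, $c\ge m$.

Suppose $c\le m+1$, that is, $\dim\mathfrak{aut}(S)\ge N+2$. Every section then has at least two symmetries, so Lemma 7 applies. The Veronese surface has $8$ symmetries. A scroll with $a_0>a_1\ge1$ has $a_0-a_1+5\le N+2$ symmetries, with equality only for $a_1=1$. A scroll with $a_0=a_1$ has $6$ symmetries and $N$ odd, so it qualifies only for $N=3$, where it is the quadric.

We need the real forms with Zariski dense real points. The quadric has two, and the Veronese surface has one. A scroll with $a_0>a_1$ also has one: its unique ruling is real with base $\mathbb P^1_{\mathbb R}$, and vector bundles on $\mathbb P^1_{\mathbb R}$ split. So $S$ is one of
$$[1:t:\dots:t^{n-1}:x:tx],\qquad[1:t:x:t^2+x^2],\qquad[1:t:t^2:x:tx:x^2].$$
The cone $Z$ is obtained by appending $u^2,\dots,u^m$.

These surfaces give (2), (3) and (4) respectively. Each of those systems is a single scalar linear equation imposed on all components of $u$, with coefficients depending on the jet of $x$. Substitution shows that, along a solution, every coordinate of the corresponding surface satisfies the same equation. So the solutions are linear sections.

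For example, write (4) as $u_5=b_4u_4+b_3u_3$. The conditions for $tx$ and $x^2$ reduce to the identities
$$5x_4=4b_4x_3+3b_3x_2,\qquad 20x_2x_3=6b_4x_2^2.$$

**Case $2\le k\le m$.** Lemma 8 and (14) give
$$c\ge(2m-1)+(k-2)(m-k)+\big(3-\dim\mathfrak{aut}(C)\big).$$
If $c\le2m-1$, then all sections are rational normal and $\dim\mathfrak{aut}(Z')=Nk+3+(k-1)^2$.

By Lemma 7 and (12), $Z'$ is a quadric and $N=3$. A smooth quadric of dimension $k+1$ has $3k+3+\binom k2$ symmetries, which forces $k=2$. The two real forms are
$$[1:t:u^1:u^2:t^2+(u^1)^2\pm(u^2)^2].$$
They give row III, with $c=2m-1$ by (14).

## 5. Systems with $\mathcal Q\ne0$ or $\mathcal A\ne0$

Let $\phi$ be a nonzero value of $\mathcal Q$ or $\mathcal A$ at a point $p$. Call $\phi$ *minimal* if it has the form $\eta\otimes e$ or $\eta^2\otimes e$ respectively, with $\eta\in W^*$, $e\in W$ and $\eta(e)=0$.

**Lemma 9.** *We have $c\ge2m-2$. We have $c\ge2m-1$ unless $N=3$ and $\phi=\mathcal A(p)$. If $c\le2m-1$, then one of the following holds:*

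*(i) $\phi$ is minimal and $\mathfrak s_0$ is its full annihilator $\mathfrak{ann}(\phi)\subset\mathfrak g_0$;*

*(ii) $N=3$, $\phi=\mathcal A(p)$, $c=2m-1$ and $\mathfrak s\supset\mathfrak g_-\oplus\mathfrak g_1$.*

*Proof.* Both tensor spaces are irreducible under $SL_m(\mathbb C)$. The unique closed orbit in each projectivization consists of the minimal elements. It is the variety of point–hyperplane flags, of dimension $2m-3$, and every other orbit has larger dimension.

The algebra $\mathfrak{gl}(E)$ acts by nonzero scalars. So $\mathfrak{ann}(\phi)$ has codimension at least $2m-2$ in $\mathfrak g_0$, with equality exactly for minimal $\phi$. Recall that $\mathfrak s_0\subset\mathfrak{ann}(\phi)$.

If $c=\operatorname{codim}\mathfrak s_0$, then $\mathfrak s\supset\mathfrak g_-\oplus\mathfrak g_1$, and so $H\in\mathfrak s_0$. Up to sign, $H$ acts on $\mathcal Q$ by $2r$ and on $\mathcal A$ by $n-2$. This forces $N=3$ and $\phi=\mathcal A(p)$. All the assertions follow. ∎

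**Proposition 10.** *In case (i), the system is equivalent near $p$ to IV if $\phi=\mathcal Q(p)$, and to V if $\phi=\mathcal A(p)$.*

*Proof.* Choose $w_2,\dots,w_m>N$ so that $1,w_2,\dots,w_m$ are rationally independent. Put $w_1=w_2+r$ in the $\mathcal Q$ case and $w_1=2w_2-n+1$ in the $\mathcal A$ case.

In a suitable basis, $(1,\operatorname{diag}(w_a))$ annihilates $\phi$. So there is a symmetry $\xi$ fixing $p$ whose linear part on $(t,u)$-space has the distinct eigenvalues $1,w_1,\dots,w_m$. Its eigenline for $1$ is the direction of the solution.

By Sternberg's theorem [St, Ch], a smooth vector field with positive eigenvalues is smoothly conjugate to its linear part plus resonant monomials. There are no resonances in the $\mathcal A$ case. In the $\mathcal Q$ case the only resonant monomial is $t^ru^2\partial_{u^1}$. So we may assume
$$\xi=t\partial_t+\sum_aw_au^a\partial_{u^a}+\varepsilon\,t^ru^2\partial_{u^1},$$
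with $\varepsilon=0$ in the $\mathcal A$ case.

Give $t$ weight $1$ and $u^a_k$ weight $w_a-k>0$. The prolongation of $\xi$ is the weight field plus a weight-preserving field that is nilpotent on each weight space. Its only zero on $J^n$ is the origin, so $p$ is the origin.

A smooth germ killed by a power of $\xi-\mu$ is a polynomial of weight $\mu$. Indeed, its Taylor series has weight $\mu$. Along each trajectory tending to the origin, the flat remainder is an exponential polynomial that decays faster than every exponential, so it vanishes.

With $D$ the total derivative, invariance of the system reads
$$(\xi-w_a+N)f^a=\delta^a_1\,\varepsilon\,D^N(t^ru^2).$$
For $a\ge2$ there is no monomial of weight $w_a-N$ on $J^n$, so $f^a=0$. The right side for $a=1$ is then killed by $\xi-w_1+N$. Hence $f^1$ is a polynomial of weight $w_1-N$.

In the $\mathcal A$ case, the monomials of this weight are $t^ju^2_ku^2_l$ with $k+l-j=2n$. So $f^1$ is a nonzero multiple of $(u^2_n)^2$, and rescaling $u^1$ gives V.

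In the $\mathcal Q$ case, $f^1=\sum_{j=0}^{r-1}b_jt^ju^2_{N-r+j}$. A substitution $u^1\mapsto u^1+\lambda t^ru^2$ removes $b_{r-1}$ and puts the system in the form (5). By the choice of $r$, we get $b_j=0$ for $j\ge1$ and $b_0\ne0$. Rescaling $u^1$ gives IV. ∎

### Symmetries of the models IV–VII

System IV admits $\partial_t$, the $Nm$ translations by solutions, and the linear fields in $\mathfrak{ann}(\phi)$. So $c\le2m-1$.

Systems V and VII have the form $u^1_N=q(u_n)$, where $q$ is a quadratic form in the last $m-1$ components. They admit the linear fields in $\mathfrak{ann}(\phi)$ and the fields
$$\partial_t,\qquad t^k\partial_{u^a}\ \ (k<n),\qquad \frac{t^n}{n!}\partial_{u^a}+\frac tN\frac{\partial q}{\partial u^a}(u)\,\partial_{u^1}.$$
For $N=3$ they also admit
$$t^2\partial_t+2t\sum_au^a\partial_{u^a}+\tfrac23q(u)\partial_{u^1}.$$
The codimension of $\mathfrak{ann}(\phi)$ is $2m-2$ for V and $5$ for VII. So $c$ is at most the stated value.

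System VI admits $x^j\partial_x$ for $j=0,1,2$, together with the $(m-1)^2+3(m-1)+3$ point symmetries of the equations $u^b_3=0$, $b\ge2$. So $c\le2m-1$.

For VI and VII we have $\mathcal A(w,w)\wedge w=q(w)\,e\wedge w$. In VI, $q$ has rank one and $q(e)\ne0$. In VII, $q$ has rank two, and is semidefinite or indefinite according to the sign. These tensors are non-minimal and pairwise non-conjugate. Lemma 9 now gives the stated values of $c$ in rows IV–VII, and shows that VI and VII belong to case (ii).

## 6. The exceptional third-order case

We use Tits' theorem [Ti]. Suppose a real Lie algebra contains $\mathfrak{sl}_2$ and is a sum of adjoint and trivial $\mathfrak{sl}_2$-modules. Then it has the form $\mathfrak h\oplus(\mathfrak{sl}_2\otimes J)$, where $J$ is a unital Jordan algebra and the centralizer $\mathfrak h$ acts on $J$ by derivations. The bracket is
$$[a\otimes v,b\otimes w]=[a,b]\otimes vw+\operatorname{tr}(ab)D_{v,w}.$$
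Here $D_{v,w}\in\mathfrak h$ acts as a universal multiple of $[L_v,L_w]$, and $L_v$ is multiplication by $v$. Conversely, this formula defines a Lie algebra when $\mathfrak h=\operatorname{Der}J$.

Put $J_0=\{v:\operatorname{tr}L_v=0\}$. Then $J=\mathbb R1\oplus J_0$ and $\operatorname{Der}J\subset\mathfrak{gl}(J_0)$. For the standard facts on radicals and Peirce decompositions used below, see [Ja].

**Proposition 11.** *In case (ii), the system is locally equivalent to VI or VII.*

*Proof.* **The Jordan algebra of the system.** The algebra $\mathfrak f$ is transitive near $p$, and $H\in\mathfrak s_0$. So the Wilczynski invariants vanish at $p$, and hence near $p$.

Let $\mathfrak k$ be the stabilizer of the solution $s$ through $p$. The linearization along $s$ is trivializable. Its linear symmetry algebra is $\mathfrak{sl}_2\oplus\mathfrak{gl}_m$, acting on $T_s\mathcal S\cong\mathfrak{sl}_2\otimes\mathbb R^m$. We obtain a homomorphism $\mathfrak k\to\mathfrak{sl}_2\oplus\mathfrak{gl}_m$.

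Take $\xi\in\mathfrak k$ with leading part $X$, and $\zeta\in\mathfrak f^1$ with leading part $Y$. On the solution curve, $\xi$, $[\xi,\zeta]$ and $\zeta$ vanish at $p$ to orders $0$, $1$ and $2$. So the image of $\mathfrak k$ projects onto $\mathfrak{sl}_2$.

Since $\zeta$ acts trivially on $W_p$, its image is a nonzero element of $\mathfrak{sl}_2\oplus0$. Hence the image of $\mathfrak k$ contains $\mathfrak{sl}_2$. The kernel lies in $\mathfrak f^1=\mathbb R\zeta$, so it is zero. Thus $\mathfrak k=\mathfrak{sl}_2\oplus\mathfrak h$, where $\mathfrak h\subset\mathfrak{gl}_m$ has dimension $(m-1)^2$.

As $\mathfrak f/\mathfrak k=T_s\mathcal S$, Tits' theorem gives $\mathfrak f=\mathfrak h\oplus(\mathfrak{sl}_2\otimes J)$, with $\dim J=m+1$ and $\mathfrak h\subset\operatorname{Der}J$. The isotropy algebra is $\mathfrak h\oplus\langle H,Y\rangle$, and $E_p$ is spanned by $X$. The space $V_p$ is the $H$-eigenspace in $T_p\mathcal E$ with eigenvalue opposite to that of $E_p$. So it is the image of $Y\otimes J$.

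These data are invariant under all of $\operatorname{Der}J$. The Tits algebra with centralizer $\operatorname{Der}J$ therefore acts effectively by symmetries of the same locally homogeneous pair $(E,V)$. Hence $\mathfrak h=\operatorname{Der}J$, the algebra $J$ determines the germ of the system, and
$$\dim\operatorname{Der}J=(m-1)^2.\tag{15}$$

Moreover,
$$J_0J_0\not\subset\mathbb R1.\tag{16}$$
Otherwise, multiplication by $-1$ on $J_0$ would be an automorphism of $J$. It would induce a symmetry fixing $p$ and acting by $+1$ on $E_p$ and by $-1$ on $W_p$. This would force $\mathcal A(p)=0$.

It remains to classify the algebras satisfying (15) and (16).

**First case: $J_{\mathbb C}$ has no idempotent other than $0$ and $1$.** Then $J_0$ is a nilpotent ideal, and $J_0^2\ne0$ by (16). A derivation is determined by its values on generators, so
$$(m-1)^2\le m\dim(J_0/J_0^2).$$
Hence $J_0^2=\mathbb Re$ is one-dimensional. By nilpotency, the product on $J_0$ is $vw=q(v,w)e$, where $q$ is a nonzero quadratic form on $J_0/\mathbb Re$.

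A derivation consists of a map $J_0/\mathbb Re\to\mathbb Re$ and an endomorphism of $J_0/\mathbb Re$ preserving $q$ up to scale. So
$$\dim\operatorname{Der}J=m+(m-1)^2-\dim(GL_{m-1}\cdot q).$$
The orbit has dimension $m-1$ if $q$ has rank one, and at least $2m-3$ otherwise. By (15), $m=3$ and $q$ has rank two. There are two such real algebras.

**Second case: $J_{\mathbb C}$ has an idempotent $e\ne0,1$.** Let the eigenspaces of $L_e$ for $1$, $0$ and $\frac12$ have dimensions $i+1$, $j+1$ and $l$. Then $i+j+l=m-1$.

Every derivation sends $e$ into the $\frac12$-eigenspace. Those killing $e$ preserve all three eigenspaces, and the first two are unital subalgebras. Therefore
$$(i+j+l)^2\le l+i^2+j^2+l^2.$$

Suppose $l>0$. Then $i=j=0$. For $v$ in the $\frac12$-eigenspace, write $v^2=ae+b(1-e)$. The Jordan identity $v(v^2e)=v^2(ve)$ gives $a=b$. Now $(J_0)_{\mathbb C}$ is spanned by these $v$ and by $2e-1$. We have $(2e-1)^2=1$ and $(2e-1)v=0$, contradicting (16).

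So $l=0$ and $ij=0$. Thus $J_{\mathbb C}=\mathbb C\times J'$ with $\dim J'=m$ and $\operatorname{Der}J'=\mathfrak{gl}(J'_0)$. The identity of $J'_0$ is a derivation, so $J'_0J'_0=0$. This algebra has only one real form, because its two factors are not isomorphic.

Altogether, case (ii) contains at most one germ if $m\ne3$, and at most three if $m=3$. Systems VI and VII provide this many inequivalent germs, so they exhaust the case. ∎

## 7. Completion of the proofs

**Proof of Theorem 1.** On any open subset of $\mathcal E$, either $\mathcal Q$ or $\mathcal A$ is nonzero somewhere, or Theorem 2 applies. In the first case, Lemma 9 and Propositions 10 and 11 give rows IV–VII. In the second case, §4 gives rows I–III and the systems (2)–(4). The values of $c$ were computed in §§4–5.

Rows I–III, their signs and the surfaces $S$ are distinguished by the projective uniqueness of $Z$. The remaining systems are distinguished from these and from each other by $r$ and the orbit of $\mathcal A$. ∎

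**Proof of Corollary 3.** Outside row I, Theorem 1 allows $c=2$ exactly in cases 2 and 3.

In row I, $c=2$ means that the curve $Z'$ has a one-dimensional symmetry algebra. Generically it is then $[e^{tA}v]$, with $\operatorname{tr}A=0$ and $v$ a cyclic vector. The matrix $A$ is unique up to conjugacy and scale, and $L$ is its characteristic polynomial evaluated at $d/dt$.

Such a curve is rational normal exactly when the eigenvalues of $A$ form an arithmetic progression, possibly constant. If the curve is rational normal, then $A$ lies in an irreducibly acting $\mathfrak{sl}_2$, which gives the progression. Conversely, a progression gives the complex fundamental system $e^{(\lambda+j\mu)t}$ or $t^j$, $0\le j\le n$, and this parametrizes a rational normal curve. ∎

**Proof of Corollary 4.** A linear system with scalar linearization belongs to row I. So (2)–(4) are non-linearizable, and they attain the stated dimensions. The upper bounds and the gaps are read off from Theorem 1. ∎

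**Proof of Corollary 5.** The right side of (4) is affine in $u_4$, so its Hessian vanishes. Its solutions are rational normal quartics. By (7), its linearizations are trivializable, so its Wilczynski invariants vanish. The system itself is not trivializable, since $c=m$. For $m=2$ this can also be seen directly: the Veronese cone admits $\mathfrak{sl}_3$, whereas the Levi factor of $\mathfrak g$ is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.

Conversely, suppose the invariants vanish. By Theorem 2 and Lemma 7, the system is generically $\mathcal E_Z$, where $\overline Z$ is a Veronese cone or a scroll of type $(a_0,\dots,a_m)$ with $a_0\ge\dots\ge a_m\ge0$ and $\sum a_i=n$. The Veronese cone gives (4). Type $(n,0,\dots,0)$ gives the trivial system.

Every other splitting type specializes to $(n-1,1,0,\dots,0)$ in a holomorphic family of bundles on $\mathbb P^1$ [EH2, Theorem 14.7]. These bundles are globally generated with $h^0=N+m$. So the scrolls vary holomorphically, and so do their linear-section systems near an admissible pair of the special fibre.

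The special fibre gives (2), whose Hessian is nonzero. Hence the nearby scrolls have nonzero Hessian at some complex admissible pair. The admissible pairs of a scroll form an irreducible variety, so the Hessian cannot vanish on a real open subset. This excludes all other types. ∎
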